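# Fréchet Distance in Near-Linear Time: A Smaller Approximation Factor and a Lower Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

For every fixed $0<\varepsilon\le1$, we approximate the Fréchet distance between two polygonal curves with at most $n$ vertices within a factor $\exp(\exp(O(\log^2(2/\varepsilon))))$, deterministically and in $O(n^{1+\varepsilon})$ time. The best previous factor for this running time, due to Huang, Wang, and Zhang [HWZ26], is $\exp(\exp(O(\varepsilon^{-1}\log(2/\varepsilon))))$. Our bound also holds for the discrete Fréchet distance in any metric space. In that setting the factor must depend on $\varepsilon$: we prove unconditionally that a $c$-approximation needs $n^{1+\Omega(1/c^2)}$ distance queries.

The algorithm makes two recursive calls. The first finds approximate copies of short subcurves. Subcurves with many copies are replaced by representatives from a much smaller collection, and the second call compares only these. Having less input, the second call can spend more time per vertex and needs fewer levels of recursion.

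## 1 Introduction

The *Fréchet distance* compares two curves through the best way of traversing them together. A *matching* of curves $P$ and $Q$ is a simultaneous traversal of both, from start to end, in which neither moves backward. Its *cost* is the largest distance between points visited at the same time, and $d_F(P,Q)$ is the least cost of a matching. In the *discrete Fréchet distance*, the traversal visits only vertices, and each step advances one or both curves by one vertex.

For curves with $n$ and $m\le n$ vertices, both distances can be computed in $\tilde O(nm)$ time [AG95, EM94]. Under the Orthogonal Vectors Hypothesis, no strongly subquadratic algorithm computes them exactly [Bri14], or even within a factor below $3$ [BOS19]. These lower bounds say nothing about larger factors.

Cheng, Huang, and Zhang [CHZ25] first achieved a constant factor in strongly subquadratic time. Liu and Wang [LW26], and van der Horst and Ophelders [HO26], improved both the factor and the time. Blank [Bla26] treated curves of very different sizes. Huang, Wang, and Zhang [HWZ26] then reached time $O(n^{1+\varepsilon})$, with a factor doubly exponential in $1/\varepsilon$. Independently, Katz [Kat26] approached the exponent $3/2$ for the discrete distance. Table 1 lists these bounds, with $\eta,\gamma,\varepsilon>0$ fixed.

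| Setting | Factor | Running time | Reference |
|---|---|---|---|
| both | $7+\eta$ | $\tilde O(nm^{0.99})$, randomized | [CHZ25] |
| continuous / discrete | $5+\eta$ | $\tilde O(nm^{8/9})$ / $\tilde O(nm^{4/5})$, randomized | [LW26] |
| both | $3+\eta$ | $\tilde O(n+m^2)$ | [Bla26] |
| both | $3+\eta$ | $\tilde O(nm^{2/3})$ | [HO26] |
| discrete | $2^{O(1/\gamma)}$ | $\tilde O(n^{3/2+\gamma})$ | [Kat26] |
| both | $\exp(\exp(O(\varepsilon^{-1}\log(2/\varepsilon))))$ | $O(n^{1+\varepsilon})$ | [HWZ26] |
| both | $\exp(\exp(O(\log^2(2/\varepsilon))))$ | $O(n^{1+\varepsilon})$ | Theorem 1.1 |

*Table 1: Constant-factor approximations.*

The authors of [HWZ26] ask whether their factor can be made polynomial in $1/\varepsilon$, or independent of $\varepsilon$, and whether a constant factor is attainable in $n\operatorname{polylog}n$ time. All three are instances of one question.

> *How must the approximation factor grow as the running time approaches linear?*

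**Our results.** We bound this growth from both sides. The upper bound removes the doubly exponential dependence: the logarithm of our factor is quasi-polynomial in $1/\varepsilon$.

**Theorem 1.1 (Main result).** *Fix $d\ge1$ and $0<\varepsilon\le1$. Given polygonal curves $P,Q$ in $\mathbb R^d$ with at most $n$ vertices each, a deterministic algorithm computes in $O(n^{1+\varepsilon})$ time a value $\widehat D$, and a matching of cost at most $\widehat D$, such that*
$$d_F(P,Q)\le\widehat D\le f(1/\varepsilon)\,d_F(P,Q),\qquad f(1/\varepsilon)\le\exp\bigl(\exp(O(\log^2(2/\varepsilon)))\bigr).$$
*The function $f$ does not depend on $d$. The same holds for the discrete Fréchet distance in every metric space with constant-time distance evaluation.*

The lower bound concerns algorithms that access the points only through their distances, as ours does in the discrete setting.

**Theorem 1.2 (Lower bound).** *Let $c\ge1$ be an integer and $n\ge2^{160c^2}$. Every randomized algorithm that, with probability at least $2/3$, approximates within a factor $c$ the discrete Fréchet distance of two $n$-edge curves in an arbitrary metric space makes $\Omega(n^{1+1/(160c^2)}/c^2)$ distance queries in the worst case.*

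Thus time $O(n^{1+\varepsilon})$ forces a factor $\Omega(\varepsilon^{-1/2})$, and time $n\operatorname{polylog}n$ forces a factor $\Omega(\sqrt{\log n/\log\log n})$. For general metric spaces, this answers the second and third questions negatively. The first question remains open, and Theorem 1.2 does not cover algorithms that use coordinates in $\mathbb R^d$.

Several ingredients come from earlier work. Replacing a curve by nearby subcurves of another goes back to [CHZ25], and our cursor search adapts those of [HO26, HWZ26, Kat26]. The interval representation of reachability follows [AG95, HWZ26], and the curve simplification is that of [AHMW05]. Sharing work among objects with many close neighbors is familiar from distance oracles [TZ05] and edit distance [CDGKS18]. Our contribution is to use such sharing, online, to reduce the depth of one of two nested recursions. The lower bound uses freely generating Möbius maps near the identity, as do the monotone expanders of Bourgain and Yehudayoff [BY12].

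## 2 Preliminaries

We treat the continuous and discrete settings together, on a real RAM. Until Section 7, $d_F$ denotes the distance of the setting at hand. A curve $X$ with $|X|$ edges has positions $[0,|X|]$ in the continuous setting and $\{0,\dots,|X|\}$ in the discrete one. For $a\le b$, we write $X[a,b]$ for a subcurve, possibly a single point. Containment and intersection of subcurves refer to their intervals of positions. The notation $\tilde O$ hides factors polylogarithmic in $n$.

**Matchings.** A *$\tau$-matching* has cost at most $\tau$. We store it as a monotone path in the parameter rectangle, with one segment per visited cell. Straightening a path within a cell does not increase its cost, by convexity, so a stored matching has linear size.

Matchings can be cut and concatenated. A $\tau$-matching of $X,Y$ and a $\tau'$-matching of $Y,Z$ compose in linear time, by merging along $Y$, to a $(\tau+\tau')$-matching of $X,Z$.

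For a matching $\mu$ of $X$ and $X'$, let $\mu(a)$ be the first position matched to $a$. The *partner* of $X[a,b]$ is $X'[\mu(a),\mu(b)]$. The matching between them can be extracted by binary search, in time near-linear in their sizes. We also need the following standard fact.

**Lemma 2.1 (Crossing; see [HWZ26, Lemma 4.1]).** *Let $a\le a'\le b'\le b$. Any $\tau$-matchings of $Y$ with $X[a,b]$ and with $X[a',b']$ share a point. Splicing them there gives, in linear time, $\tau$-matchings of $Y$ with $X[a,b']$ and with $X[a',b]$.*

**Simple curves.** A curve is *$(h,\tau)$-simple* if it is within distance $\tau$ of some curve with at most $h$ edges. Subcurves inherit this property. A curve within distance $\sigma$ of an $(h,\tau)$-simple curve is $(h,\tau+\sigma)$-simple.

**Occurrences and tables.** A *$\tau$-occurrence* of a *pattern* $Y$ in a *text* $X$ is a subcurve $X[a,b]$ within distance $\tau$ of $Y$.

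Fix a radius $t>0$. In the discrete setting, the *grid* of $X$ consists of its vertices. In the continuous setting, we also divide each edge into the fewest equal parts of length at most $t$. Let $\underline a$ be the last grid point at or before $a$. Rounding moves each endpoint by arclength at most $t$, so
$$d_F(X[a,b],X[\underline a,\underline b])\le t.\tag{2.1}$$
The *start ports* and *end ports* for $Y$ are the grid points within distance $2t$ of its first and last point, respectively. There are $O(1)$ ports on each edge.

Computing this grid uses the floor function, which can be avoided. Start with the vertices alone. Before listing the ports near a point $y$, greedily add positions within $2t$ of $y$, each more than $t/2$ from all grid points on its edge, until none fits. The grid is then final within $2t$ of $y$. Every position within $t$ of $y$ is rounded by at most $t$, and we round no other positions.

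**Definition 2.2 (Table).** Let $T$ be a set of pairs, each consisting of a start port and an end port.

1. $T$ is *$\tau$-sound* if every $(a,b)\in T$ has $a\le b$ and a reportable *witness*, that is, a $\tau$-matching of $Y$ and $X[a,b]$.
2. $T$ is *complete* if it contains $(\underline a,\underline b)$ for every $t$-occurrence $X[a,b]$.
3. $T$ is in *interval form* if it is given by a sorted list $S$ of starts and a list of ends $b$, each with an interval $J(b)$, so that $T=\{(a,b):a\in S\cap J(b)\}$. Its *size* is the length of the two lists.

A *$(t,\tau)$-table* is a complete, $\tau$-sound set in interval form. A *layer* is a union of sets in interval form.

**Registration and queries.** The recursion is organized around the following interface.

**Definition 2.3 (Oracle).** An *oracle* of size $w$, radius $t$, and factor $A$ supports two operations, interleaved arbitrarily. A *registration* adds a curve with at most $w$ edges. A *query* names a subcurve $Y$ of a registered curve and a registered curve $X$, and returns a $(t,At)$-table for $Y$ in $X$.

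## 3 Algorithm overview

### 3.1 Why the factor grows

Suppose that one pattern is queried against many texts. The surrogate method covers the relevant part of each text by short subcurves and matches each of them to a *donor* in the pattern. It then suffices to compare the pattern with itself, and this work is shared by all texts.

Two recursive computations are involved. The first finds the donors, with some factor $A_1$. The second performs the self-comparison at radius $O(A_1t)$, with some factor $A_2$. The resulting factor is $O(A_1A_2)$. Each level shortens the curves by a factor $g=n^{\Theta(\varepsilon)}$. If both computations have nearly the same depth, the factor is therefore squared $\Theta(1/\varepsilon)$ times.

### 3.2 Shrinking the second computation

We cut each curve into at most $g$ *chunks*. A chunk is *light* until it has been found in $g^2$ different texts, and *heavy* afterwards. A query containing a light chunk first looks for that chunk. If it is absent, the query ends. If it is present, we can afford to evaluate the query directly, because this happens at most $g^2$ times per chunk.

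The surrogate method is thus needed only when all chunks of the pattern are heavy. Since heavy chunks have many copies, their short subcurves can be represented in a collection whose total length is smaller by a factor $\Omega(g)$. We call this collection the *core*, and run the self-comparison on it.

### 3.3 Completing the algorithm

The time per vertex is polynomial in $g$, so the saving lets the core use the larger parameter $g^{1.1}$. Put $\lambda=\log w/\log g$, and let $F(\lambda)$ be the logarithm of the factor. Up to an additive constant,
$$F(\lambda)\le F(\lambda-1/2)+F(\lambda/1.09).$$
The solution is $\lambda^{O(\log\lambda)}$, and initially $\lambda=O(1/\varepsilon)$.

## 4 Ranges and tables

We need three operations: covering a curve by simple subcurves, composing tables, and moving a table to nearby curves.

### 4.1 Ranges

**Lemma 4.1 (Ranges).** *Given a curve $X$, an integer $h\ge1$, and $\tau>0$, we can compute in $\tilde O(|X|+1)$ time a sequence $\mathcal R(X;h,\tau)$ of vertex-to-vertex subcurves, called ranges, with the following properties.*

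1. *Each range comes with a $2\tau$-matching to a curve with at most $6h$ edges, called its window.*
2. *Every $(h,\tau)$-simple subcurve of $X$ lies in a range.*
3. *Both endpoints increase along the sequence, and consecutive ranges overlap. A position lies in at most three ranges, and a range meets at most five, counting itself. A subcurve with $e$ edges meets $O(1+e/h)$ ranges.*

*Proof.* We select vertices as *breakpoints*, beginning with $x_0$ and ending with the last vertex.

In the continuous setting we follow [AHMW05]. Call $(i,j)$ *valid* if $X[i,j]$ is within distance $2\tau$ of the segment $x_ix_j$, which can be tested in linear time. From a breakpoint $i$, doubling and bisection find in $\tilde O(j-i)$ time a valid pair $(i,j)$ such that $j=|X|$ or $(i,j+1)$ is invalid. Make $j$ the next breakpoint.

If $X[i,j+1]$ is within $\tau$ of some segment, that segment is within $\tau$ of $x_ix_{j+1}$, so $(i,j+1)$ is valid. Hence a subcurve within $\tau$ of a segment contains at most two breakpoints, and an $(h,\tau)$-simple subcurve contains at most $2h$.

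In the discrete setting, the next breakpoint is the first vertex farther than $2\tau$ from the current one, or else the last vertex. Apart from the last vertex, no two breakpoints can be matched to a common vertex at cost $\tau$. An $(h,\tau)$-simple subcurve therefore contains at most $h+2\le3h$ breakpoints.

Group the intervals between breakpoints into blocks of $3h$, with a possibly shorter last block. The ranges are the unions of two consecutive blocks, or $X$ itself if there is at most one block. The window of a range is the curve through its breakpoints. A full block has $3h+1$ breakpoints, so no $(h,\tau)$-simple subcurve contains one. This gives (2), and (1) and (3) follow from the construction. ∎

### 4.2 Composing layers

The next lemma is the bottom-to-top case of the finite summaries in [HWZ26, Section 4.1].

**Lemma 4.2 (Composition).** *Let $Y$ be the concatenation of $Y_1,\dots,Y_\ell$, and let $T_i$ be a $\tau$-sound layer for $Y_i$ in $X$. If the layers have total size $s$, we can compute in $\tilde O(s+\ell)$ time a $\tau$-sound set for $Y$ in $X$, in interval form, that contains their composition. A witness is obtained by splicing two paths, each made of one witness from every layer.*

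*Proof.* A *chain* is a sequence $a_0,\dots,a_\ell$ with $(a_{i-1},a_i)\in T_i$ for all $i$. A forward pass with range-minimum and range-maximum queries finds, for each end $b$, the least and greatest start of a chain ending at $b$. Let $J(b)$ be the interval between them. A backward pass with interval-stabbing queries finds the set $S$ of all starts of chains. Both passes keep pointers for recovering chains.

The resulting set contains the composition. Conversely, let $a\in S\cap J(b)$, and take a chain from $a$ to some $b'$. If $b'\le b$, splice its matching with that of the chain from $\min J(b)$ to $b$. Otherwise use the chain from $\max J(b)$ to $b$. Lemma 2.1 gives a witness for $(a,b)$. ∎

### 4.3 Transferring a table

**Lemma 4.3 (Transfer).** *Let $Z$ be a vertex-to-vertex subcurve of $X$. Suppose we have $\sigma$-matchings of $Y$ with $Y'$ and of $Z$ with a subcurve of $X'$. Given a $(t',\tau')$-table $T'$ for $Y'$ in $X'$, where $t'\ge2t+2\sigma$, we can compute a $(t,\tau'+2t')$-table for $Y$ in $Z$ in $\tilde O(1+|Z|+|X'|)$ time. A witness for $(a,b)$ takes one witness from $T'$ and additional time*
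$$\tilde O(1+|Y|+|Y'|+|X'|+|X[a,b]|).$$

*Proof.* Let $\mu$ be the matching of $Z$ into $X'$. Accept ports $a\le b$ of $Z$ when $(\underline{\mu(a)},\underline{\mu(b)})\in T'$, where rounding in $X'$ uses the grid of $T'$. The map $a\mapsto\underline{\mu(a)}$ is monotone, so binary searches produce the interval form.

If $X[a,b]$ is the rounding of a $t$-occurrence, it is within $2t$ of $Y$ by (2.1). Its partner is then within $2t+2\sigma\le t'$ of $Y'$, so $(a,b)$ is accepted.

For an accepted pair, compose the matchings along
$$Y,\quad Y',\quad X'[\underline{\mu(a)},\underline{\mu(b)}],\quad X'[\mu(a),\mu(b)],\quad X[a,b].$$
The cost is at most $\sigma+\tau'+t'+\sigma\le\tau'+2t'$. ∎

## 5 The recursion

We now build an oracle from two oracles for shorter curves. The *probe oracle* finds occurrences and donors. The *core oracle* compares representatives.

### 5.1 The guarantee

**Theorem 5.1 (Recursive step).** *Let $g\ge2$ and $w>g^2$ be integers, and put $k=\lceil w/g^2\rceil$ and $h=gk$. Suppose that the following are available:*

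- *a probe oracle of size $216h$, radius $30t$, and factor $A_1\ge2$;*
- *a core oracle of size $216k$, radius $35\rho$, and factor $A_2\ge2$, where $\rho=60A_1t$.*

*Then there is an oracle of size $w$, radius $t$, and factor $4200A_1A_2$. Over $N$ registrations and $q$ queries, it has the following guarantees.*

1. *The probe oracle receives $O(gN)$ registrations and $O(gq+g^5N)$ queries.*
2. *The core oracle receives $O(gN)$ registrations and $O(g^5N)$ queries.*
3. *The remaining work is $\tilde O(g^4w(N+q))$, plus $O(gq)$ witness reports from the probe oracle.*
4. *Reporting a witness takes $\tilde O(w)$ time, plus $O(g)$ reports from the probe oracle and $O(g^2)$ from the core oracle.*

Note that $h\le2w/g$ and $k\le2w/g^2$. The curves in the probe oracle therefore have total length $O(Nw)$, whereas those in the core oracle have total length only $O(Nw/g)$.

When a curve $X$ is registered, we cut it into *pieces* of $k$ edges and *chunks* of $g$ pieces, where the last of each may be shorter. There are at most $g^2$ pieces and $g$ chunks. We also compute five families of ranges.

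| Family | Definition | Its ranges are | Number |
|---|---|---|---|
| $\mathcal A$ | $\mathcal R(X;h,t)$ | $(6h,2t)$-simple | $O(g)$ |
| $\mathcal B$ | $\mathcal R(X;6h,3t)$ | $(36h,6t)$-simple | $O(g)$ |
| $\mathcal C$ | $\mathcal R(X;36h,7t)$ | $(216h,14t)$-simple | $O(g)$ |
| $\mathcal F$ | $\mathcal R(X;6k,3\rho)$ | $(36k,6\rho)$-simple | $O(g^2)$ |
| $\mathcal G$ | $\mathcal R(X;36k,7\rho)$ | $(216k,14\rho)$-simple | $O(g^2)$ |

The *fine ranges* of an $\mathcal A$-range $Z$ are those of $\mathcal R(Z;k,t)$. They are $(6k,2t)$-simple, and $X$ has $O(g^2)$ of them in total.

### 5.2 Probes

We register the windows of all $\mathcal B$-ranges and $\mathcal C$-ranges with the probe oracle. Let $Y$ lie in a $\mathcal B$-range, and let $W$ be a $\mathcal C$-range of any registered curve. Query the partner of $Y$ in its window against the window of $W$. Lemma 4.3, with $\sigma=14t$, turns the answer into a $(t,\rho)$-table for $Y$ in $W$. We call it $\mathsf{Probe}(Y,W)$.

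Let $\mathsf{Scan}(Y,X)$ be the union of $\mathsf{Probe}(Y,W)$ over the $\mathcal C$-ranges $W$ of $X$.

**Lemma 5.2 (Scanning).** *If $Y$ lies in a $\mathcal B$-range, then $\mathsf{Scan}(Y,X)$ is a complete, $\rho$-sound layer, computed with $O(g)$ probe queries.*

*Proof.* The curve $Y$ is $(36h,6t)$-simple. Each of its $t$-occurrences is therefore $(36h,7t)$-simple and lies in a $\mathcal C$-range. ∎

Every subcurve of a chunk, and every $\mathcal A$-range, lies in a $\mathcal B$-range and can be used as such a pattern.

### 5.3 Heavy chunks and the core

A *core curve* is a curve registered with the core oracle. An $\mathcal F$-range is *served* if we have stored a $15\rho$-matching of it with a subcurve of a core curve. This matching is never replaced. To serve an unserved range *directly* is to register its own window as a core curve. When a curve is registered, we directly serve its $O(g)$ $\mathcal F$-ranges that contain a chunk endpoint.

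Every chunk starts out light. The query algorithm records $\rho$-occurrences of light chunks, together with their witnesses, and records at most one per chunk and text. When a chunk $C$ has $g^2$ recorded occurrences, we *promote* it as follows.

**Algorithm 1: $\mathsf{Promote}(C)$**

1. If some recorded occurrence contains no unserved $\mathcal F$-range, choose it and go to step 3.
2. Otherwise, register as core curves the windows of all $\mathcal G$-ranges meeting $C$. Use them to serve every unserved $\mathcal F$-range contained in a recorded occurrence. Choose any recorded occurrence.
3. Directly serve the unserved $\mathcal F$-ranges that contain an endpoint of the chosen occurrence. Declare $C$ heavy.

To carry out step 2, take an $\mathcal F$-range inside a recorded occurrence. Its partner in $C$ is $(36k,7\rho)$-simple, so it lies in a $\mathcal G$-range meeting $C$. Composing with the matching to that range's window costs at most $\rho+14\rho$, as required. After step 3, every $\mathcal F$-range that meets the chosen occurrence is served.

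**Lemma 5.3 (Core size).** *There are $O(gN)$ core curves.*

*Proof.* Registrations create $O(gN)$ core curves. Step 3 creates at most six for each of the at most $gN$ chunks.

Whenever step 2 runs, each of the $g^2$ recorded occurrences contains an unserved range. These ranges lie in different texts, so at least $g^2$ ranges become served. There are $O(g^2N)$ $\mathcal F$-ranges in total, and hence step 2 runs $O(N)$ times. Each run creates $O(1+h/k)=O(g)$ core curves. ∎

A *heavy run* is a union of consecutive heavy chunks of one registered curve.

**Lemma 5.4 (Representatives).** *Let $D$ be a $(6k,2t+\rho)$-simple subcurve of a heavy run of $H$. In $\tilde O(w)$ time we can find a $16\rho$-matching of $D$ with a subcurve of a core curve, called its representative. Over the whole execution, the representatives for $H$ lie in $O(g^3)$ core curves.*

*Proof.* Recall that $2t\le\rho$. If $D$ contains a chunk endpoint, it lies in an $\mathcal F$-range containing that endpoint. This range was served at registration.

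Otherwise $D$ lies inside a heavy chunk. Its partner in the chosen occurrence of that chunk is $(6k,3\rho)$-simple, so it lies in an $\mathcal F$-range meeting the occurrence. That range is served, and composition gives cost at most $\rho+15\rho$.

The first case uses $O(g)$ ranges. The second uses $O(g^2)$ ranges for each of at most $g$ chunks. Each range is served by one core curve. ∎

### 5.4 The cursor search

Let $I$ be a heavy run of $H$, and let $X$ be a registered text. A *donor* for an $\mathcal A$-range $Z$ of $X$ is a subcurve of $I$ together with a $\rho$-matching to $Z$. We must find donors inside all occurrences of $I$ at once, using only $O(g)$ probes.

**Lemma 5.5 (Cursor search).** *With $O(g)$ probe queries and witness reports, we can find a donor for every $\mathcal A$-range of $X$ that is contained in a $t$-occurrence of $I$.*

*Proof.* Let $W_1,\dots,W_r$ be the $\mathcal C$-ranges of $H$ that meet $I$. A *test* of $(Z,W_u)$ succeeds if $\mathsf{Probe}(Z,W_u)$ contains a pair with both positions in $I$. A witness for that pair gives a donor.

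Put $p=\max\{1,\lfloor r/5\rfloor-2\}$, and split the $\mathcal A$-ranges of $X$ into consecutive groups of $p$, with a possibly smaller last group. For each group, begin with its first range and with $W_1$, and test the current pair. After a success, move to the next range of the group. After a failure, move to the next $W_u$. Stop when either list ends. Then make a second pass with both lists reversed.

Each group uses at most $2(p+r)$ tests. Since $r=O(p)$ and $r=O(g)$, the total is $O(g)$.

For correctness, fix a $t$-occurrence $V$ of $I$ and a $t$-matching between them. Suppose that $V$ contains $s\ge1$ $\mathcal A$-ranges. They are consecutive.

We first show that $s\ge p$. These $s$ ranges and their at most two neighbors cover $V$. Cutting the matching accordingly splits $I$ into at most $s+2$ subcurves, each $(6h,3t)$-simple and hence contained in a $\mathcal C$-range. Each such range meets at most five $\mathcal C$-ranges. Thus $r\le5(s+2)$, which gives $s\ge p$. It follows that the ranges contained in $V$ form a prefix or a suffix of every group in which they appear.

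For a range $Z\subseteq V$, its partner in $I$ is $(6h,3t)$-simple, so some $W_u$ contains it. Let $u(Z)$ be the first index for which $W_u$ does not end before the partner ends. Then $W_{u(Z)}$ contains the partner, and $u(Z)$ is nondecreasing in $Z$. The test of $(Z,W_{u(Z)})$ succeeds by completeness, because rounding keeps both endpoints of the partner in $I$.

On a prefix of a group, the first pass therefore never moves beyond $W_{u(Z)}$ while $Z$ is current. It finds donors for the entire prefix. The second pass does the same for a suffix. ∎

### 5.5 Propagation through the core

An $\mathcal A$-range that extends beyond an occurrence may have no donor. We avoid such ranges by scanning the two ends of the pattern separately.

**Lemma 5.6 (Heavy runs).** *Let $I$ be a heavy run and $X$ a registered text. We can split $I$ into consecutive parts and compute a $70A_2\rho$-sound layer for each. The composition of these layers contains $(\underline a,\underline b)$ for every $t$-occurrence $X[a,b]$ of $I$. The computation uses $O(g)$ probe queries.*

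*Proof.* Let $I^-$ be the longest union of initial pieces of $I$ that lies in one $\mathcal B$-range. Among the remaining pieces, let $I^+$ be the longest union of final pieces that lies in one $\mathcal B$-range. The layers for $I^-$ and, if it exists, $I^+$ are given by $\mathsf{Scan}$. Every other piece is a *middle piece* and forms its own part.

Run the cursor search. Let $z$ be a fine range of an $\mathcal A$-range that received a donor. The partner of $z$ in the donor is $(6k,2t+\rho)$-simple. Lemma 5.4 therefore gives a $17\rho$-matching of $z$ with a subcurve of a core curve $U_z$. Every middle piece $K$ also has a representative $K^*$, which we fix the first time it is needed.

For each $K$ and $z$, query the core oracle with pattern $K^*$ and text $U_z$, unless the answer is already stored. Since $35\rho\ge2t+34\rho$, Lemma 4.3 turns the answer into a $(t,70A_2\rho)$-table for $K$ in $z$. The layer of $K$ is the union of these tables over all such $z$.

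Now let $V$ be a $t$-occurrence of $I$, and cut a $t$-matching at the boundaries between the parts. We show that the rounded endpoints of each resulting subcurve of $V$ belong to the corresponding layer. For $I^-$ and $I^+$, this is Lemma 5.2.

For a middle piece $K$, the corresponding subcurve $V_K$ is $(k,t)$-simple. It lies in an $\mathcal A$-range $Z$, and in a fine range $z$ of $Z$. We claim that $Z\subseteq V$.

If $Z$ began before $V$, it would contain the whole prefix of $V$ through $V_K$. The prefix of $I$ through $K$ would then be $(6h,3t)$-simple and would lie in a $\mathcal B$-range. This would put $K$ in $I^-$. Similarly, if $Z$ ended after $V$, then $K$ would be in $I^+$. This proves the claim.

By Lemma 5.5, $Z$ has a donor. The layer of $K$ thus includes the table for $K$ in $z$, which contains the rounded endpoints of $V_K$. ∎

### 5.6 Completing the recursion

To *expand* a pair $(H,X)$ of registered curves is to compute and store $\mathsf{Scan}(C,X)$ for every chunk $C$ of $H$.

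**Algorithm 2: $\mathsf{Query}(Y,X)$, where $Y$ is a subcurve of $H$**

1. Split $Y$ into a possibly empty run $I$ of whole chunks and at most two subcurves of chunks. Compute the layers of the latter by $\mathsf{Scan}$.
2. If $(H,X)$ is not expanded and $I$ contains a light chunk $C$, compute $\mathsf{Scan}(C,X)$.
   - If it is empty, return the empty table.
   - Otherwise record one occurrence of $C$, expand $(H,X)$, and promote $C$ if it now has $g^2$ recorded occurrences.
3. If $(H,X)$ is expanded, use the stored layers for the chunks of $I$. Otherwise $I$ is empty or a heavy run. In the latter case, use Lemma 5.6.
4. Combine all layers by Lemma 4.2 and return the result.

*Proof of Theorem 5.1.*

*Completeness and soundness.* If step 2 returns the empty table, then $C$ has no $t$-occurrence in $X$, so neither does $Y$. Otherwise, cut the matching of any $t$-occurrence of $Y$ at the boundaries between the parts. By Lemmas 5.2 and 5.6, its rounded cut positions form a chain through the layers, so the result is complete. All layers are sound at radius $70A_2\rho=4200A_1A_2t$, and Lemma 4.2 preserves this radius.

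*Probe queries.* Each registration adds $O(g)$ windows to the probe oracle. Apart from an expansion, a query uses $O(g)$ probes.

Each expansion records one occurrence of a light chunk. A pair is expanded at most once, so the occurrences recorded for a chunk lie in distinct texts, as Section 5.3 requires. There are at most $gN\cdot g^2$ expansions, each using $O(g^2)$ probes. This proves (1).

*Core queries.* Lemma 5.3 bounds the registrations. A registered curve has at most $g^2$ pieces. By Lemma 5.4, each of them is queried against $O(g^3)$ core curves. No such query is repeated, which proves (2).

*Remaining work.* A registration takes $\tilde O(w)$ time. A query performs $O(g^4)$ transfers and compositions of matchings, each in $\tilde O(w)$ time, and combines layers of total size $O(g^4w)$. It triggers at most one promotion, which handles $O(g^4)$ ranges in $\tilde O(w)$ time each. Witnesses are requested only for successful cursor tests and for the recorded occurrence. This proves (3).

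*Witnesses.* By Lemma 4.2, we need the witnesses along two chains. A chain passes through $O(g)$ layers from the probe oracle and at most $g^2$ from the core oracle.

Consider the additional time in Lemma 4.3, summed along a chain. The parts of $Y$ have total size $O(w)$, and so do the consecutive subcurves of $X$. The curves in the two oracles contribute $O(gh+g^2k)=O(w)$. No intermediate curve contributes, because the matchings supplied to Lemma 4.3 were composed and straightened when the layers were built. This proves (4). ∎

## 6 Proof of the main theorem

### 6.1 Choosing the parameters

For integers $w\ge1$ and $g\ge2^{20}$, we define an oracle $\mathcal O(w,g)$ at every radius $t$. Its factor $A(w,g)$ does not depend on $t$.

If $w\le g^2$, a query tests each pair of ports $a\le b$ for $d_F(X[a,b],Y)\le2t$, using [AG95] or [EM94], and stores the witnesses. Lemma 4.2, applied to this single layer, produces a $(t,2t)$-table. Thus $A(w,g)=2$. A query takes $\tilde O(w^4)\le\tilde O(g^6w)$ time, and a witness is reported in $\tilde O(w)$ time.

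If $w>g^2$, apply Theorem 5.1 with probe oracle $\mathcal O(216h,g)$ and core oracle $\mathcal O(216k,\lfloor g^{1.1}\rfloor)$.

**Lemma 6.1 (Parameters).** *Fix $x\ge2$, and suppose that $\log w/\log g\le x$. Then $\mathcal O(w,g)$ handles at most $N$ registrations and $O(g^4N)$ queries in $\tilde O(g^{10}Nw)$ time, and reports a witness in $\tilde O(w)$ time. The hidden constants depend on $x$. Moreover,*
$$\log A(w,g)\le x^{O(\log x)}.$$

*Proof.* Put $\lambda=\log w/\log g$. Both children have size at most $432w/g\le w/\sqrt g$, so their values of $\lambda$ are smaller by at least $1/2$. The recursion has depth at most $2x$, and we argue by induction on this depth. The base case satisfies all claims.

*Witnesses.* By Theorem 5.1(4), a witness takes time
$$\tilde O(w+g\cdot h+g^2\cdot k)=\tilde O(w).$$

*Running time.* Each child receives $O(gN)$ registrations and $O(g^4\cdot gN)$ queries, so the induction hypothesis applies to both. Their running times are
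$$\tilde O\bigl(g^{10}\cdot gN\cdot w/g\bigr)\qquad\text{and}\qquad\tilde O\bigl(g^{11}\cdot gN\cdot w/g^2\bigr).$$
Both are $\tilde O(g^{10}Nw)$. The work in Theorem 5.1(3) is within this bound.

*Approximation factor.* Let $F(x)$ be the supremum of $\log(4200A(w,g))$ over all $w$ and $g\ge2^{20}$ with $\lambda\le x$. It is finite and nondecreasing, and it is constant for $0\le x\le2$.

Since $\lfloor g^{1.1}\rfloor\ge g^{1.09}$, the value of $\lambda$ for the core oracle is at most $x/1.09$. The identity $A=4200A_1A_2$ therefore gives
$$F(x)\le F(x-1/2)+F(x/1.09)\qquad(x>2).$$
Expanding the first term at most $2x$ times yields
$$F(x)\le F(2)+2x\,F(x/1.09)\le3x\,F(x/1.09).$$
After $O(\log x)$ applications of this inequality, the argument is at most $2$. Hence $F(x)\le(3x)^{O(\log x)}$. ∎

### 6.2 The approximation algorithm

It remains to search over the radius. We use the following reduction. Its proof for the discrete distance involves only distances between vertices and the triangle inequality, so it applies in every metric space.

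**Lemma 6.2 ([HWZ26, Lemma A.1]).** *Suppose that, for every $t>0$, a procedure running in time $\tau$ either correctly declares $d_F(P,Q)>t$ or returns an $At$-matching of size $O(n)$. Then in $O(n+\tau\log\log(n+2))$ time one can compute $\widehat D$ with $d_F(P,Q)\le\widehat D\le2A\,d_F(P,Q)$, together with a matching of cost at most $\widehat D$.*

*Proof of Theorem 1.1.* Decreasing $\varepsilon$ by at most a factor of two, assume that $1/\varepsilon$ is an integer. Let $g=\max\{2^{20},\lceil n^{\varepsilon/11}\rceil\}$ and $A=A(n,g)$.

Given $t$, create $\mathcal O(n,g)$ at radius $t$, register $P$ and $Q$, and query the pattern $Q$ in the text $P$. If the table contains $(0,|P|)$, return its witness. Otherwise $d_F(P,Q)>t$, by completeness and because vertices are grid points.

Lemma 6.1 applies with $x=11/\varepsilon$. The procedure takes $\tilde O(g^{10}n)=\tilde O(n^{1+10\varepsilon/11})$ time, and
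$$\log(2A)\le\exp(O(\log^2(2/\varepsilon))).$$
Lemma 6.2 gives a $2A$-approximation in $O(n^{1+\varepsilon})$ time. ∎

## 7 The lower bound

We construct many candidate matchings, called *lanes*, and hide one defect in each. The difficulty is that the triangle inequality could repair a defect by a short detour through other lanes. We prevent this by choosing lanes that satisfy no short relations.

Fix $c$ and $n$ as in Theorem 1.2, and put $\ell=\lfloor n^{1/(160c^2)}\rfloor\ge2$.

### 7.1 Monotone maps without short relations

A *word* is a composition of at most $2c$ maps from $f_1^{\pm1},\dots,f_\ell^{\pm1}$. It is *reduced* if consecutive indices differ.

**Lemma 7.1.** *There are maps $f_1,\dots,f_\ell$ with the following properties.*

1. *On $[-n,2n]$, every word has derivative in $[1/2,2]$ and moves each point by at most $n/(100c)$.*
2. *Every nonempty reduced word moves each point of $[0,n]$ by at least $100c$.*

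*Proof.* Put $B=(3\ell^2)^{2c}$, $\xi=1/(10B)$, and $\eta=\xi^4$. Let $f_a$ be the Möbius map with matrix $\mathrm{Id}+\eta E_a$, where
$$E_a=\begin{pmatrix}a\\1\end{pmatrix}\begin{pmatrix}1&-a\end{pmatrix}.$$
This matrix has determinant one and inverse $\mathrm{Id}-\eta E_a$. We rescale the coordinate at the end.

A word $\omega$ has matrix $\mathrm{Id}+\sum_{s\ge1}\eta^sM_s$, where the $M_s$ are integer matrices independent of $\eta$. In the maximum-row-sum norm, $\sum_s\|M_s\|\le(1+2\ell^2)^{2c}\le B$. Let the rows of $M_s$ be $(\alpha_s,\beta_s)$ and $(\gamma_s,\delta_s)$. Then
$$\omega(y)-y=\frac{\sum_s\eta^s\pi_s(y)}{1+\sum_s\eta^s(\gamma_sy+\delta_s)},\qquad \pi_s(y)=\beta_s+(\alpha_s-\delta_s)y-\gamma_sy^2.$$
For $|y|\le1$, the denominator is within $\eta B$ of $1$, and $\omega'(y)$ is its inverse square. Hence $\omega'(y)\in[1/2,2]$ and $|\omega(y)-y|\le4B\eta$.

Suppose that $\omega$ is reduced, with indices $a_1,\dots,a_r$ and $r\ge1$. Its top coefficient is
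$$M_r=\pm\prod_{i<r}(a_{i+1}-a_i)\begin{pmatrix}a_1\\1\end{pmatrix}\begin{pmatrix}1&-a_r\end{pmatrix}\ne0.$$
Let $s$ be least with $M_s\ne0$. The determinant equals one identically in $\eta$, so $M_s$ has trace zero. It is therefore not a scalar matrix, and $\pi_s$ is a nonzero integer polynomial.

For $y\in[\xi,2\xi]$, the lowest nonzero term of $\pi_s$ dominates, giving
$$|\pi_s(y)|\ge y^2(1-2By)\ge0.6\,\xi^2.$$
The later terms of the numerator total at most $2B\eta^{s+1}\le0.1\,\eta^s\xi^2$. Consequently,
$$|\omega(y)-y|\ge\eta^s\xi^2/4\ge\xi^{8c+4}.$$

Now rescale $[\xi,2\xi]$ affinely to $[0,n]$. The upper bound on displacement becomes $4B\xi^3n\le n/(100c)$. Since $1/\xi\le\ell^{12c}$, the lower bound is at least
$$n\,\ell^{-144c^2}\ge\ell^{16c^2}\ge100c.\qquad∎$$

### 7.2 The instances

The curves are $P=(p_0,\dots,p_n)$ and $Q=(q_0,\dots,q_n)$. We form a bipartite multigraph on their vertices with two kinds of edges.

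- *Lane $a$*, for $1\le a\le\ell$, has an edge $p_iq_j$ whenever $|i-f_a(j)|\le1$.
- *Corner edges* join $p_i$ and $q_j$ whenever $i,j\le n/10$ or $i,j\ge9n/10$.

Call $j$ a *middle index* if $n/3\le j\le2n/3$. Choose $\nu=\lfloor n/(40c)\rfloor$ disjoint *slots*, each consisting of $8c+1$ consecutive middle indices. A *defect* of lane $a$ in a slot deletes that lane's edges at all $q_j$ with $j$ in the slot. Each lane has at most one defect.

The metric is the shortest-path distance in the remaining graph, truncated at $c+1$.

**Lemma 7.2 (Gap).** *If some lane has no defect, the discrete Fréchet distance of $P$ and $Q$ is $1$. If every lane has a defect, it is $c+1$.*

*Proof.* Suppose that lane $a$ is intact. For $n/20\le j\le19n/20$, follow the pairs $(i_j,j)$ with $i_j=\lfloor f_a(j)\rfloor$. Each increment $i_{j+1}-i_j$ is $0$, $1$, or $2$. When it is $2$, insert the pair $(i_j+1,j)$. All these pairs are lane edges, and corner edges extend them to a matching of cost $1$.

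Now suppose that every lane has a defect. Consider a walk of at most $c$ edges from $q_j$, where $j$ is a middle index. By Lemma 7.1(1), its indices stay within $n/100+c$ of $j$, so it uses no corner edge.

If its lanes are $a_1,a_2,\dots$, let $\omega_s$ be the composition of the first $s$ maps in the sequence $f_{a_1},f_{a_2}^{-1},f_{a_3},\dots$. Each step differs from the corresponding map by at most $2$, and the later maps together amplify this error by at most $2$. Thus the index after $s$ steps is within $4c$ of $\omega_s(j)$.

The exponents alternate, so adjacent equal indices cancel. If the walk ends at $p_i$, cancellation leaves a reduced word $\omega$ of odd length with
$$|i-\omega(j)|\le4c.\tag{7.1}$$
For two different words $\omega,\omega'$ of this form, $\omega^{-1}\omega'$ cancels to a nonempty reduced word. Lemma 7.1 then gives
$$|\omega(j)-\omega'(j)|\ge50c.\tag{7.2}$$

Assume that there is a matching of cost at most $c$. For each of its pairs $(i,j)$ with $j$ a middle index, choose a walk of length at most $c$ from $q_j$ to $p_i$. By (7.1), the reduced words of two consecutive pairs satisfy $|\omega(j)-\omega'(j)|\le8c+3$. By (7.2), they are equal. Hence all these walks have the same reduced word $\omega$.

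Let $f_a$ be the first map applied in $\omega$, and let $j$ be the center of the defect of lane $a$. Take a chosen walk from $q_j$, and let $s$ be the last time at which $\omega_s$ cancels to the empty word. At that time the walk is at some $q_{j'}$ with $|j'-j|\le4c$. Its next map is never cancelled, so its next edge belongs to lane $a$. That edge was deleted, a contradiction. ∎

### 7.3 Counting queries

*Proof of Theorem 1.2.* By Lemma 7.2, a $c$-approximation decides whether every lane has a defect. Suppose that it makes at most $q$ distance queries.

We first simulate these queries by *inspections*, each asking whether a given lane has its defect in a given slot. Maintain the graph in which only the known defects have been deleted. If the queried vertices are farther than $c$ apart in this graph, answer $c+1$. Otherwise take a shortest path between them, and inspect the at most $c$ lane–slot pairs that could delete one of its edges. If no defect is found, the length of the path is the correct answer. If one is found, update the graph and repeat. There are at most $\ell$ repetitions overall, so the simulation uses at most $\Pi=c(q+\ell)$ inspections.

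Place an independent, uniformly random defect in each lane. Obtain a second instance by removing the defect of a uniformly random lane. With the same random choices, the algorithm behaves identically on both instances unless it finds that defect in the first. Its acceptance probabilities differ by at least $1/3$, so on the first instance it finds at least $\ell/3$ defects in expectation.

Condition on the algorithm's random choices and on all lanes but one. The inspections of the remaining lane then follow a fixed order until its defect is found. The first $\nu/10$ of them succeed with probability at most $1/10$. Moreover, at most $10\Pi/\nu$ lanes receive more than $\nu/10$ inspections. Therefore
$$\frac\ell3\le\frac\ell{10}+\frac{10\Pi}\nu.$$
This gives $\Pi=\Omega(\ell\nu)$, and hence
$$q=\Omega(\ell n/c^2)=\Omega\bigl(n^{1+1/(160c^2)}/c^2\bigr).\qquad∎$$

## 8 Conclusion

Running the self-comparisons on a small core reduces the factor achievable in $O(n^{1+\varepsilon})$ time to $\exp(\exp(O(\log^2(2/\varepsilon))))$. For the discrete distance in general metric spaces, a factor $\Omega(\varepsilon^{-1/2})$ is unavoidable.

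We have not closed the gap between these bounds. A polynomial dependence on $1/\varepsilon$ remains open, and so does a singly exponential one. Our loss comes from running the core oracle at the worst error of the probe oracle, even on subcurves where the probes were accurate. It is also open whether coordinates in fixed dimension allow an algorithm to beat Theorem 1.2.
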